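\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Leb}{\mathrm{Leb}}

\title[A sharp Lebesgue decomposition of GIETs]{A sharp Lebesgue decomposition of generalized interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fougeron, Schmidhuber and Ulcigrai split every generalized interval exchange transformation (GIET) into transition, periodic and quasiminimal domains. We refine this to a canonical decomposition into invariant sets and, when $\log DT$ has bounded variation, continue it inside each quasiminimal domain. A quasiminimal piece of genus $g$ consists, up to a null set, of $e$ ergodic components of Lebesgue measure and $w$ families of wandering intervals. We prove that $e+w\le 2g-3$, unless $w=0$ and $e\le g$. No assumption is made on the rotation number. Every nonzero pair $(e,w)$ allowed by this bound is realized by an affine map. In particular, the largest number of Lebesgue ergodic components of a minimal GIET of this regularity and of genus $g$ is exactly $\max(g,2g-3)$.
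\end{abstract}
\maketitle

\section{Introduction}
This paper asks how far the dynamical decomposition of a \emph{generalized interval exchange transformation} (GIET) can be pushed. The known decomposition theorems stop once the quasiminimals have been separated, although a single quasiminimal domain may contain several invariant sets of positive Lebesgue measure. We determine how many there can be. We recall earlier work in \S\ref{sec:history} and state our results in \S\ref{sec:results}.

\subsection{A historical overview}\label{sec:history}
\subsubsection{Topological decompositions}
Gardiner \cite{Ga}, Gutierrez \cite{Gu} and Levitt \cite{Le} cut a surface carrying a flow or a foliation into regions with at most one quasiminimal each. Fougeron, Schmidhuber and Ulcigrai \cite[Theorem 1.1]{FSU} obtained the counterpart for GIETs by Rauzy--Veech induction. They partition $[0,1)$ into finite unions of intervals. One is a \emph{domain of transition}, where every stay of an orbit is finite. The others are \emph{domains of recurrence}, where no stay is finite; $p$ of them are periodic and $q$ are quasiminimal. For $d$ intervals their argument gives $p+2q\le d$. For standard interval exchanges (IETs), see \cite{NPT} for this inequality and \cite{Na} for bounds in terms of the genus.

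\subsubsection{Inside a quasiminimal domain}
Consider a circle diffeomorphism $T$ without periodic points and with $\log DT$ of bounded variation. It has no wandering interval, by Denjoy \cite{De}, and it is ergodic for Lebesgue measure, by Katok and Herman (see \cite{He}). Both statements fail in higher genus. A minimal IET of genus $g$ has at most $g$ ergodic invariant measures \cite{Ka}, and can have that many \cite{Sa}. Affine interval exchanges (AIETs) with wandering intervals were constructed in \cite{Le,CG,BHM,MMY}.

The closest earlier result is due to Marmi, Moussa and Yoccoz \cite[\S2.2]{MMY}. For an infinite complete AIET, they identify the orbits of wandering intervals and the ergodic components with vertices of a simplex of AIETs, so that there are at most $d$ of them. See \cite{BFKT} for the related conformal measures. That argument is linear and needs affine branches. We know of no earlier bound in terms of the genus alone for nonlinear maps.

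\subsection{Overview of the main results}\label{sec:results}
\subsubsection{Some definitions}
A GIET is a bijection $T$ of $[0,1)$ which is an increasing homeomorphism on each of $d$ right-open intervals $I_\alpha$ partitioning $[0,1)$. It is of \emph{class P} if its branches are absolutely continuous and $\log DT$ has bounded variation. This includes AIETs and $C^2$ GIETs. For each $\alpha$, attach to $[0,1]$ a band from the upper side of $I_\alpha$ to the lower side of $TI_\alpha$, and fill in the boundary circles. The \emph{genus} of $T$ is the genus of the resulting closed surface $\Sigma$.

The closure $X$ of the set of bi-infinite itineraries of points is the \emph{subshift} of $T$. By a \emph{wandering interval} we mean a non-degenerate interval formed by the points with a given non-periodic itinerary.

Let $Q$ be the set of points whose itineraries lie in a given infinite minimal subshift of $X$. It carries a non-atomic invariant probability measure, whose distribution function $h$ maps the dynamics on $Q$ to a minimal IET. A subset of $Q$ is \emph{saturated} if it is invariant and is a union of fibres of $h|_Q$. These fibres do not depend on the chosen measure. A \emph{component} of $Q$ is a saturated set of positive Lebesgue measure which is minimal modulo null sets. There are two kinds:
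\begin{itemize}
\item an \emph{ergodic component} contains no wandering interval, and $T$ is ergodic on it for Lebesgue measure;
\item a \emph{wandering component} is the orbit of a wandering interval or, over the singular orbits of the IET, a finite union of such orbits.
\end{itemize}

\subsubsection{Decomposition into components}
\begin{thm}[{\bf Decomposition theorem}]\label{thm:main}
Let $T$ be a GIET of genus $g$ on $d$ intervals. Its itineraries determine a canonical partition into invariant sets
\[
[0,1)=B\sqcup\bigsqcup_{j=1}^pC_j\sqcup\bigsqcup_{i=1}^qQ_i
\]
and a genus $g_i\ge1$ for each $Q_i$, with the following properties.
\begin{enumerate}
\item The $C_j$ and $Q_i$ correspond to the periodic and the infinite minimal subshifts of $X$. They are the maximal invariant subsets of the domains of recurrence of a decomposition as in \cite{FSU}. The set $B$ is a finite union of orbits of points and of wandering intervals.
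\item We have $\sum g_i\le g$ and $p+\sum g_i\le d-g$.
\item If $T$ is of class P, then up to a null set $Q_i$ is the union of $e_i$ ergodic and $w_i$ wandering components, where
\[
e_i+w_i\le 2g_i-3,\qquad\text{or else}\qquad w_i=0\ \text{ and }\ e_i\le g_i .
\]
\end{enumerate}
\end{thm}
\noindent A set $C_j$ may be empty, when its periodic orbit exists only as a limit from the left. Part (1) is essentially a restatement of the known decomposition, and part (2) implies $p+2q\le d$. The main contribution is part (3). It is false for $C^1$ maps, by Denjoy's examples.

\subsubsection{Sharpness}
There is no further restriction on the pair $(e_i,w_i)\neq(0,0)$.
\begin{thm}[{\bf Realization theorem}]\label{thm:sharp}
Let $g\ge2$, and let $e,w\ge0$ satisfy $1\le e+w\le2g-3$. There is an AIET for which $[0,1)=Q_1$, $g_1=g$ and $(e_1,w_1)=(e,w)$. If $w=0$, it is minimal.
\end{thm}
\noindent The pairs $(e,0)$ with $1\le e\le g$ are realized by standard IETs \cite{Sa}.

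\begin{cor}
Let $T$ be a GIET of class P and genus $g$ whose subshift is infinite and minimal. Then $T$ has at most $\max(g,2g-3)$ components, and minimal AIETs attain this bound for every $g\ge1$. If $g=2$ and $T$ has a wandering interval, then the wandering intervals have full measure.
\end{cor}
\noindent For $g=1$ we recover the theorems of Denjoy and Katok--Herman. For $g\ge4$, a minimal AIET can have more Lebesgue ergodic components than Katok's bound allows for invariant measures.

\subsection{Organization of the paper}
In \S\ref{sec:symbolic} we prove parts (1) and (2) of Theorem \ref{thm:main} and reduce part (3) to a single quasiminimal. In \S\ref{sec:ribbons} we attach a \emph{colour} to long orbit segments, recording the component which they represent. In \S\ref{sec:discs} we extend Denjoy's distortion argument to show that suitable graphs of coloured segments cut off no disc from $\Sigma$. This bounds the number of colours by the Euler characteristic. We construct such graphs in \S\ref{sec:links} and finish the proof in \S\ref{sec:proof}. The examples are built in \S\ref{sec:examples}.

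\section{The canonical decomposition}\label{sec:symbolic}
\subsection{Proof of parts (1) and (2)}
For a word $u$ of $X$, let $I_u$ be the interval of points whose itinerary begins with $u$. The \emph{extension graph} of $u$ is the bipartite graph which joins $a$ to $b$ when $aub$ occurs in $X$. It records the intersections between two partitions of $I_u$ into intervals, so it is a forest. This is the order condition studied in \cite{FHZ}.

The Rauzy graph $\Gamma_n$ has the words of length $n$ as vertices and those of length $n+1$ as edges. It embeds in $\Sigma$, with the vertex $u$ placed on $I_u$. The natural map $H_1(\Gamma_{n+1})\to H_1(\Gamma_n)$ is injective. Indeed, a cycle $f$ in its kernel gives for each $u$ a matrix $f(aub)$ with zero row and column sums, supported on a forest, so $f=0$. Hence $H_1(\Gamma_n)$ injects into $H_1(\Gamma_0)=\mathbb R^d$.

Distinct minimal subshifts give disjoint subgraphs of $\Gamma_n$ for large $n$, so there are at most $d$ of them. The genus of a neighbourhood of such a subgraph is non-increasing in $n$. For an infinite minimal subshift, let $g_i$ be its eventual value. Then $g_i\ge1$, since a first return map of genus zero permutes its intervals trivially. The neighbourhoods are disjoint, so $\sum g_i\le g$. They also provide an isotropic subspace of $\mathbb R^d$ of dimension $p+\sum g_i$ for the intersection form, which has rank $2g$. This proves (2).

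Let $X'$ be the union of the minimal subshifts, and call a word of $X$ \emph{forbidden} if it does not occur in $X'$. The first return map to $I_u$ has finitely many branches. So a word which occurs infinitely often in a sequence does so with bounded gaps, and therefore occurs in $X'$. Thus if $u$ is forbidden, the orbits of the endpoints of the $I_\alpha$ meet $I_u$ finitely often, and only finitely many orbits in $X$ contain $u$.

The first difference of the word complexity of $X'$ is non-negative. Since extension graphs are forests, it is non-increasing, and it drops whenever an extension graph of $X'$ is disconnected. So the extension graphs of long words of $X'$ are trees, and no edge can be added between their vertices in $X$. Hence every forbidden word contains one of bounded length, and $X\setminus X'$ consists of finitely many orbits. This describes $B$.

Finally, take $n$ large and associate to each minimal subshift the union of the $I_u$ over its words of length $n$. An orbit in $B$ leaves one of these sets once, spends a finite time outside all of them, and enters one of them for ever. Every other orbit stays in one of them. This proves (1). \qed

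\subsection{Reduction of part (3)}
We will prove the following statement.
\begin{thm}\label{thm:core}
Let $T$ be a GIET of class P and genus $g$ with infinite minimal subshift. Suppose that $[0,1)=E_1\sqcup\dots\sqcup E_N$ modulo null sets, where the $E_j$ are invariant sets of positive measure and the measures $\nu_j=h_*(\Leb|_{E_j})$ are mutually singular. Suppose that each $E_j$ is either \emph{diffuse} ($\nu_j$ has no atom) or \emph{atomic} (the orbit of an interval $W_j$ which is a fibre of $h$). If $N\ge2g-2$, then every $E_j$ is diffuse and $N\le g$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Take $N$ disjoint saturated subsets of $Q_i$ of positive measure. Replace each one that contains a wandering interval by the orbit of that interval. Distinct intervals of this orbit have distinct images under $h$, because a minimal IET has no one-sided periodic orbit. Let $\nu$ be Lebesgue measure restricted to the union of the resulting sets.

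Induce on $I_u$, for a long word $u$ of $Q_i$, and use the distribution function of $\nu$ as a coordinate. We obtain a GIET of genus at most $g_i$. Its derivative is that of the first return map composed with a monotone function, so it is of class P. Theorem \ref{thm:core} applies and bounds $N$. Hence $Q_i$ is a finite union of components, which satisfy the stated bound.
\end{proof}

Until the end of \S\ref{sec:proof} we keep the assumptions of Theorem \ref{thm:core}, including $N\ge 2g-2$. We call the indices $j$ \emph{colours}.

\section{Ribbons and colours}\label{sec:ribbons}
\subsection{Conventions}
Intervals and orbit segments will depend on an index $n\to\infty$, which we omit, and we pass to subsequences freely. We write $A\lesssim A'$ if $A/A'$ is bounded, $A\asymp A'$ if it is also bounded away from zero, and $A\ll A'$ if it tends to zero. A \emph{definite} proportion is one that is $\asymp1$. Endpoints of intervals play no role, so we may exchange left and right.

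\subsection{Ribbons}
A \emph{ribbon} is a sequence of intervals $J,TJ,\dots,T^rJ$, its \emph{levels}, of which the first $r$ are pairwise disjoint and each lie in some $I_\alpha$. Its \emph{ends} are the \emph{start} $J$ and the \emph{finish} $T^rJ$. Its \emph{mass} is the total length of the first $r$ levels, and it is \emph{massive} if its mass is $\asymp1$. By Denjoy's estimate, the map from one level to another has distortion at most $e^V$, where $V$ is the variation of $\log DT$.

The \emph{core} of a ribbon is the orbit segment $z_0,\dots,z_r$ through a generic point in the middle third of some level, drawn as an arc in $\Sigma$. Each $z_k$ cuts its level into two definite parts. We write $m(z_k)$ for the length of this level.

An interval \emph{has colour} $j$ if the density of $E_j$ in it tends to $1$. A core \emph{has colour} $j$ if the measures $\sum_{k<r}m(z_k)\delta_{h(z_k)}$, normalized to have mass one, converge to a measure absolutely continuous with respect to $\nu_j$. When the levels have colour $j$, we choose the core in $E_j$.

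\begin{lem}\label{lem:colour}
If a ribbon is massive and $|h(J)|\to0$, then its levels and its core have one and the same colour.
\end{lem}
\begin{proof}
The images of the levels under $h$ have equal lengths. If $E_j$ has definite density in one level, then it has definite density in all of them, and the nonzero limit of $\sum m(z_k)\delta_{h(z_k)}$ is bounded by a multiple of $\nu_j$. This is possible for only one $j$.
\end{proof}

\subsection{Towers, links and loops}
Let $Y$ be a union of one or two intervals, on each of which $h$ is not constant. The first return map to $Y$ has at most $D=d+4$ branches. The corresponding ribbons, the \emph{towers over} $Y$, fill $[0,1)$. A \emph{ribbon over} $Y$ is the restriction of a tower to a subinterval of its start. For each $j$, some tower meets $E_j$ in measure at least $|E_j|/D$. We fix one and call it the \emph{principal tower} of colour $j$.

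A \emph{post} is an interval $Z$ which has a colour and satisfies $0<|h(Z)|\to0$. An end $L$ at $Z$ is \emph{wide} if $|L|\asymp|Z|$, and \emph{thin} if $|L|\ll|Z|$. By Lemma \ref{lem:colour}, \emph{a massive tower of another colour can only have thin ends in $Z$}.

A \emph{link} is a ribbon over $Z$ with two wide ends. A \emph{loop} is a link $u$ whose ends are disjoint and have convex hull $Z$, and whose core has the colour of $Z$. A loop is a whole tower. Closing its core along $Z$ gives a simple closed curve $\hat u$.

\section{Graphs which cut off no disc}\label{sec:discs}
\subsection{Holonomy}
Let $I^+\subset\Sigma$ be a copy of $[0,1)$ pushed slightly upwards, so that each step $z\to Tz$ crosses it once, at $z$. Consider closed curves made of steps and horizontal segments. The \emph{holonomy} of such a curve is the sum of $\pm\log DT(z)$ over its steps, with the sign given by the direction of travel.

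If a family of such curves is the oriented boundary of a subsurface, then the signs alternate along $I^+$. Therefore \emph{its total holonomy is bounded by a constant depending only on $T$}. For the same reason, a long core closed by a horizontal segment never bounds a subsurface.

\subsection{Configurations}
A \emph{configuration} consists of a graph $G\subset\Sigma$ and a possibly empty family of \emph{free loops}, disjoint from $G$ and from each other.
\begin{itemize}
\item The vertices of $G$ are one or two posts. Its edges are boundedly many disjoint cores, which meet the posts exactly at their endpoints.
\item Some edges are called \emph{arcs}, and the others form the \emph{frame}. Arcs come from massive ribbons and have thin ends.
\item A free loop is a coloured core closed by a horizontal segment, with bounded holonomy. Arcs and free loops have pairwise distinct colours.
\end{itemize}
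The frame will always have an edge returning to its own post. Its length tends to infinity, so by minimality the gaps between its points shrink to zero in the coordinate $h$.

Cut $\Sigma$ along the configuration into \emph{regions}. Each core contributes a left and a right \emph{side} to their boundaries. The two boundary circles along a free loop are called \emph{caps}. In Lemma \ref{lem:cross} we also declare one boundary circle along a loop of the frame to be a cap. A region is a \emph{disc} if it becomes a topological disc when its caps are filled in. If no region is bounded by caps alone, then
\begin{equation}\label{eq:euler}
2-2g\le\chi(G)-\#\{\text{caps}\}+\#\{\text{discs}\}.
\end{equation}
As $N\ge2g-2$, there must then be a disc whenever $\chi(G)-\#\{\text{caps}\}\le-N-1$.

Two points on sides of a region are \emph{neighbours} if a segment of $I^+$ inside the region joins them. Two endpoints of sides form a \emph{corner} if a piece of the boundary running along a post joins them. This piece may go round an extremity of the post.

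\begin{lem}\label{lem:gauge}
In a disc there are numbers $c_s>0$, one for each side $s$, such that
\begin{equation}\label{eq:gauge}
c_s\,m(z)\asymp c_{s'}\,m(z')
\end{equation}
uniformly over all pairs $z\in s$, $z'\in s'$ which are neighbours or form a corner.
\end{lem}
\begin{proof}
These pairs are the edges of a graph whose vertices are the boundedly many sides. Define the $c_s$ by imposing equality along a spanning forest. Any other pair closes up a simple curve in the region. Together with some caps this curve bounds a subsurface, so its holonomy is bounded. Along a side, the holonomy from $z$ to $z''$ is $\log(m(z'')/m(z))+O(1)$. Summing these terms gives \eqref{eq:gauge}.
\end{proof}

The \emph{weight} of $s$ is $c_s$ times the mass of its ribbon. The \emph{height} of $s$ is its weight if $s$ lies on a cap, and $c_s$ otherwise. Thus weight never exceeds height. The two are comparable if $s$ is \emph{solid}, meaning that it lies on a cap or comes from a massive ribbon. A side is \emph{highest} if its height is comparable to the largest height in the disc.

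By \eqref{eq:gauge}, at a corner the side with the shorter end is the higher one, up to a bounded factor. We will use this mostly in the following form.
\begin{quote}
$(*)$ A side is not highest if the boundary leads from one of its wide ends to a thin end, through corners and sides of links only.
\end{quote}

\subsection{Splitting a disc}
Call a disc \emph{tame} if it has a solid highest side, and if any two solid highest sides of the same colour, one left and one right, are the two sides of an arc or of a free loop.

\begin{prop}\label{prop:split}
A tame disc which does not contain both sides of a free loop can be \emph{split}, in the following sense. There is an arc with both sides in the disc, which can be replaced by a free loop of the same colour so that the disc becomes two discs. Each of them contains one side of the new loop.
\end{prop}
\begin{proof}
Let $s$ be a solid highest side. All its points but at most one have a neighbour, and consecutive levels have comparable lengths. So a definite proportion of its weight has its neighbours on a single side $s'$. By \eqref{eq:gauge}, the side $s'$ is highest and solid, and these neighbours carry a definite proportion of its weight. Neighbours are at vanishing distance in the coordinate $h$. Hence the limit measures of $s$ and $s'$ are not mutually singular, and the two colours agree. By tameness, $s$ and $s'$ are the sides of an arc $z_0,\dots,z_r$.

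Group the pairs of neighbours on $s$ and $s'$ into \emph{strips}. A strip is a maximal family $(z_{k+i},z_{k+t+i})$, $0\le i<l$, in which $T$ maps the segment between each pair continuously onto the next one. A strip can only stop at a discontinuity or at an endpoint of a core, so there are boundedly many strips. Choose one which carries a definite proportion of the weight of both sides. Its segments are disjoint, so by Denjoy's estimate $m(z_{k+t+i})/m(z_{k+i})$ is independent of $i$ up to a bounded factor. The sums of the numerators and of the denominators are both $\asymp1$, so this ratio is $\asymp1$.

Close $z_k,\dots,z_{k+t}$ by a horizontal segment just below $I^+$. We obtain a simple curve of bounded holonomy, and we claim that it has the colour of the arc. If $l\le t$, it carries a definite proportion of the mass of the arc, and the claim follows. If $l>t$, the strip contains several consecutive periods of length $t$, of total mass $\asymp1$. Denjoy's estimate, applied to unions of segments of the strip, shows that the values of $m$ on any two periods are proportional up to a bounded factor. Corresponding points lie in the same gap of the frame. The claim follows in this case too.

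Deleting the arc turns the filled disc into an annulus, and the new curve is essential in it. Cutting along this curve and filling the two new caps gives two discs.
\end{proof}

Splitting deletes arcs, and this may destroy tameness. Call a part of the boundary of the frame \emph{bare} if no arc ends on it. The next corollary handles this difficulty.

\begin{cor}\label{cor:split}
Consider a configuration without free loops, all of whose discs are tame. Suppose that there is one part $\Pi$ of the boundary of the frame such that, after any splittings, a disc can fail to be tame only if $\Pi$ is bare and lies on its boundary. Then the configuration has no disc.
\end{cor}
\begin{proof}
Of the two discs produced by a splitting, at least one is tame, and neither contains both sides of a free loop. We could therefore split for ever, but there are finitely many arcs.
\end{proof}
\noindent We refer to $\Pi$ as the \emph{exposed} part.

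\section{Links and loops of a diffuse colour}\label{sec:links}
In this section $j$ is a diffuse colour.

\subsection{Thin returns}
\begin{lem}\label{lem:open}
Let $Z=[x,y]$ be a post of colour $j$, and let $J$ be a wide interval at its left extremity. Let $a$ and $b$ be ribbons over $Z$ such that $a$ is massive and starts at $J$, $b$ finishes at $J$, and their other two ends are thin. Consider these two ends and the ends of the principal towers of the other colours, and let $M$ be the largest of their lengths. Neither of the following can happen.
\begin{enumerate}
\item[(i)] One of these ends is at distance $\gg M$ from $y$.
\item[(ii)] The thin end $L$ of $a$ (respectively $b$) has right endpoint $y$ and length $\asymp M$, and it is the start (respectively finish) of a ribbon $v$ over $Z$ with thin ends.
\end{enumerate}
\end{lem}
\begin{proof}
Take the $N-1$ principal towers as arcs. The frame will consist of $a$, $b$ and a third edge, so that $\chi(G)=-N-1$. It suffices to show that there is no disc. The left sides of $a$ and $b$ form a corner at $J$. So if one of them is highest, then the solid left side of $a$ is highest.

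In case (ii) the third edge is $v$. The right sides of $a$ and $b$ are not highest, by $(*)$. The right side of $v$ forms a corner with one of them at $L$, so it is not highest either. The left side of $v$ forms a corner at $L$ with an end of length at most $M$, because $a$ and $b$ supply both a thin finish and a thin start. If it is highest, then so is a side of an arc. Thus there is a solid highest side, and all highest sides of colour $j$ are left sides. This remains true after deleting arcs, so Corollary \ref{cor:split} applies.

In case (i), suppose that the given end is a start; the other case is symmetric. To its right lies the start $L$ of a tower $v$ with $|L|\gg M$. Take $v$ as the third edge. On its left, $L$ forms a corner with a thin start or with the start of $a$. On its right, it forms a corner with a thin end or with the finish of $v$. Call the second alternative in each case a bad corner.

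In a disc without a bad corner, no side of $v$ is highest. Nor are the right sides of $a$ and $b$, since their wide ends form corners with thin ends or with the finish of $v$. Such a disc is tame. The start of $b$ lies on one side of $L$ and rules out the bad corner on that side, whichever arcs are deleted. So there is at most one exposed part. In $G$ itself the left bad corner does not occur. The right one would make a side of $v$ a whole boundary circle, which cannot bound a disc in the absence of caps. Corollary \ref{cor:split} applies again.
\end{proof}

\subsection{Towers over the post of a loop}
The graph formed by a loop $u$ and its post has two boundary circles. The starts of the other towers lie on the \emph{upper} circle, and their finishes lie on the \emph{lower} circle. If a link is added to the graph, the two circles merge into one.

\begin{lem}\label{lem:loop}
Let $u$ be a loop of colour $j$ with post $Z$. Every tower over $Z$ with a wide end is a link, and so is the principal tower of colour $j$.
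\end{lem}
\begin{proof}
Suppose that a tower $a$ has a wide start and a thin finish; the opposite case is symmetric. Choose a tower $b\ne u$ with a wide finish. Use the frame $u,a,b$ and the $N-1$ principal towers of the other colours, so that $\chi(G)=-N-1$. If $b$ is a link, the single circle of $u\cup b$ carries the thin finish of $a$. Otherwise both circles of $u$ carry a thin end of the frame. By $(*)$ no side of the frame is ever highest, so there is no disc. This contradicts \eqref{eq:euler}.

In particular there is a link $r\neq u$. If the principal tower of colour $j$ had two thin ends, we could use the frame $u,r$ with all $N$ principal towers as arcs. Again $\chi(G)=-N-1$. The only exposed part is the single circle of the frame, which is not bare in $G$. Corollary \ref{cor:split} contradicts \eqref{eq:euler}.
\end{proof}

\subsection{Existence of loops}
\begin{lem}\label{lem:exist}
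There is $c_0>0$ with the following property. If $J$ is the start of the principal tower of colour $j$ over a sufficiently short interval, then over some subinterval of $J$ there is a ribbon with both ends of length at least $c_0|J|$.
\end{lem}
\begin{proof}
Otherwise there is a sequence of such starts $J$ in which no subinterval of length $\asymp|J|$ carries a link. The interval $J$ has colour $j$. A ribbon over a subinterval of $J$ begins by climbing the principal tower, so it is massive if its start has length $\asymp|J|$.

Let $[x_1,y_1]$ be the middle third of $J$, and take a tower over it with a wide finish. Its start is thin. The start is not contained in the finish, because there is no periodic itinerary. So it misses the middle third $J'$ of the finish, and we may assume that it lies to the right of $J'$. Over $[\inf J',y_1]$, choose a ribbon $a$ with a wide start $J''\subset J'$. Its finish is thin, and lies to the right of $J'$ because the first return map is injective. Let $b$ be the part of the first tower which finishes at $J''$, and put $x=\inf J''$. The intermediate levels of $a$ and $b$ are pairwise disjoint.

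By the Hardy--Littlewood maximal inequality, there are $\delta\to0$ and a point $y_0$ in the middle of the last third of $J$ such that $E_j$ has density at least $1-\delta$ in every subinterval of $J$ containing $y_0$. An interval $L\subset J$ of another colour is then at distance $\gtrsim|L|/\delta$ from $y_0$.

Follow $a$ forwards and $b$ backwards from $J''$. Call a level a \emph{record} if it is the first to meet $[x,y]$, for some $y\in[y_1,y_0]$. All records are thin, since a wide one would give a link. Let $K\to\infty$ so slowly that $K\delta\to0$ and $K|L|\ll|J|$ for all records $L$.

If no record $L$ lies within distance $K|L|$ of $y_0$, then case (i) of Lemma \ref{lem:open} occurs over $[x,y_0]$. Otherwise let $L$ be the longest such record, and work over $[x,y]$ with $y=\sup L$. If $M\asymp|L|$, then case (ii) occurs, with $v$ running from $L$ to the next record. If $M\gg|L|$, then the end of length $M$ is at distance at least $KM$ from $y_0$, whereas $|y-y_0|\le(K+1)|L|$. So case (i) occurs. Each possibility is a contradiction.
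\end{proof}

\begin{lem}\label{lem:make}
Let $J$ be as above, and let $\ell$ be a ribbon over a subinterval of $J$ with both ends of length $\asymp|J|$. Then $\ell$ restricts to a loop $u$, with post $Z\subset J$, such that:
\begin{enumerate}
\item[(a)] every other tower over $Z$ with a wide start is massive;
\item[(b)] $u$ lies in a massive ribbon $u^*\subset\ell$ with the same core, each of whose orbits reaches $Z$, forwards or backwards, without leaving $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
The ribbon $\ell$ is massive. The map $f$ from its start to its finish has derivative $\asymp1$ and no fixed point. By the maximal inequality, choose $z$ in the middle third of the start so that all subintervals of $J$ containing $z$ have colour $j$. Restrict $\ell$ to an interval centred at $z$ whose length is a small fixed multiple of $|f(z)-z|$. This gives a loop $u$.

If $|f(z)-z|\asymp|J|$, then every tower with a wide start is massive, and we take $u^*=u$. If $|f(z)-z|\ll|J|$, we take $u^*=\ell$. Then (b) holds because $Z$ contains a fundamental domain of $f$. The start of any other tower over $Z$ is carried by the iterates of $f$ through at least a third of the start of $\ell$ before it returns to $Z$. Bounded distortion gives (a).
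\end{proof}

\section{Proof of the bound}\label{sec:proof}
We now choose a post which serves as a base, and we follow each remaining diffuse colour down to a loop which just avoids this base. These loops will turn out to be disjoint and independent in homology.

\subsection{The base}
The \emph{base} is a post $Z_0$ together with two \emph{base edges}, which are cores of ribbons over $Z_0$.

If all colours are diffuse, choose one of them. Let $Z_0$ be the post of a loop $u_0$ of this colour, given by Lemmas \ref{lem:exist} and \ref{lem:make}. The base edges are $u_0$ and another link $r_0$ over $Z_0$, which exists by Lemma \ref{lem:loop}.

If some colour is atomic, let $W$ be one of its intervals, with $\sup W<1$, and let $y_0\downarrow\sup W$. Call an interval a \emph{record} if, for some $y\le y_0$, it is the first forward or the first backward iterate of some $W_k$ to meet $(\sup W,y)$. Here $W$ is taken as the interval $W_k$ of its own colour. Let $L_0$ be a longest record, and put $Z_0=[\inf W,\inf L_0)$. The base edges follow $W$ forwards and backwards until it returns to $Z_0$.

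In both cases we first choose, for each diffuse colour $j$ other than that of the base, a short interval away from the location of the base. In it we take the start $J_j$ of the principal tower and the link given by Lemma \ref{lem:exist}. We then take $Z_0$, respectively $Z_0\setminus W$, so short that only a vanishing proportion of the orbits in these links meet $Z_0$.

An \emph{excursion} is an orbit segment between consecutive visits to $Z_0$.

\subsection{The last loop of each colour}
\begin{lem}\label{lem:last}
Each diffuse colour $j$ other than that of the base has a loop $u_j$, with post $Z_j$, which avoids $Z_0$ and has the following properties.
\begin{enumerate}
\item[(a)] Over $Z_j\cup Z_0$ there are a tower $a_j$ from $Z_j$ to $Z_0$ with a wide start, and a tower $b_j$ from $Z_0$ to $Z_j$ with a wide finish.
\item[(b)] The core of $u_j$ is part of the core of a massive ribbon $u_j^*$, and every excursion through $u_j^*$ meets $Z_j$.
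\end{enumerate}
\end{lem}
\begin{proof}
In (a) it suffices to find one of the two towers. Indeed, a definite part of it continues to a link over $Z_j$ by Lemma \ref{lem:loop}, and the other end of this link yields the other tower.

\smallskip\noindent\emph{An extremal interval.}
Put $c_1=c_0e^{-V}/D$. Consider starts $J\subset J_j$ of principal towers of colour $j$ over subintervals of the interval chosen above. Call $J$ \emph{admissible} if over some subinterval of $J$ there is a ribbon which avoids $Z_0$ and has both ends of length at least $c_1|J|$.

Adding $Z_0$ cuts the link of Lemma \ref{lem:exist} into at most $D$ pieces, and $J$ is admissible unless the widest piece runs into $Z_0$. In particular $J_j$ is admissible. For fixed $n$, orbit segments avoiding $Z_0$ have bounded length, and principal towers have definite mass. So the lengths of admissible intervals are bounded below. Choose an admissible $J$ whose length is within a factor $1+1/n$ of the infimum.

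Lemma \ref{lem:make} gives a loop $u$ avoiding $Z_0$, with post $Z\subset J$, which satisfies (b). Suppose that it does not satisfy (a). The principal tower $\tau$ of colour $j$ over $Z$ is a link, by Lemma \ref{lem:loop}. Its start omits a definite part of $Z$, so it is not admissible. Hence a wide subinterval of this start travels to $Z_0$ without being cut. Since there are at most $D$ towers over $Z_0$, a wide part $J'$ of that subinterval is a level of a ribbon $R$ over $Z_0$. As (a) fails for $u$, the interval $J'$ climbs all of $\tau$ before reaching $Z_0$. So $R$ is massive, and it returns to $Z$ in a wide level $L_1$, say to the right of $J'$.

\smallskip\noindent\emph{Successive returns.}
The part of $R$ from $J'$ to $L_1$ is a loop. Follow $R$ from $J'$ in the opposite time direction. If it reaches $Z_0$ before returning to the post of this loop, then the loop satisfies (a), and it satisfies (b) with $u_j^*=R$. Otherwise it returns in a level $L_2$ between $J'$ and $L_1$, which is wide by Lemma \ref{lem:loop}. Repeat with $L_2$, and so on, alternating the time direction. At each stage the part of $R$ between $J'$ and $L_k$ is a loop. Its core has colour $j$ because, by Lemma \ref{lem:make}(a), this part is massive or is a restriction of $u$.

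Suppose that this process never stops. After rescaling $Z$ to unit length and letting $n\to\infty$, the $L_k$ become disjoint intervals of positive length, which converge monotonically to a point. Fix a large $k$, and then $l$ so large that the later intervals lie in an interval shorter than $L_k$. Among the levels between $L_l$ and $L_k$, inclusive, consider those which are first forward or backward returns of $J'$ to an interval $[\inf J',y]$. Let $L$ be the longest.

Over $[\inf J',\sup L]$, both returns of $J'$ and the return following $L$ have length at most $|L|$. So have the ends of the principal towers of other colours, since they are thin in $Z$. Moreover, $|L|/|J'|$ is small when $k$ is large. Letting $k\to\infty$ slowly with $n$, we obtain case (ii) of Lemma \ref{lem:open}, a contradiction.
\end{proof}

\subsection{The last loops are not crossed}
Say that a colour $k$ \emph{crosses} $Z_j$ if the points of $E_k$ whose excursion meets $Z_j$ have measure $\asymp1$. By Lemma \ref{lem:last}(b), the colour $j$ crosses $Z_j$.

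\begin{lem}\label{lem:cross}
The base edges do not meet $Z_j$. No colour other than $j$ and the colour of the base crosses $Z_j$.
\end{lem}
\begin{proof}
First, no level $L$ of the ribbon of a base edge contains a wide part of $Z_j$. Otherwise the difference of colours forces $|L|\gg|Z_j|$, so $L$ contains a point of an end of $u_j$. The orbit of this point along $u_j$ avoids $Z_0$, so it leads to another level of the same ribbon. The map between these two levels has derivative $\asymp1$ and moves a point by $\ll|L|$. The levels then overlap, which is impossible.

Consequently, base edges can only meet $Z_j$ in thin levels. Also, the cores of $a_j$ and $b_j$ meet $Z_0$ in thin ends, outside the finish and the start of $u_0$ respectively (or outside $W$).

Suppose that the lemma fails. We build a configuration with posts $Z_0$ and $Z_j$. If a base edge meets $Z_j$, cut it there and keep only its pieces which begin or end at a wide end in $Z_0$. If $u_0$ is cut, discard $r_0$. For each of the $N-2$ remaining colours, take as an arc a massive tower over $Z_0\cup Z_j$, with an end in $Z_j$ if the colour crosses $Z_j$. Add $u_j$. By assumption, at least one of its circles now carries a thin end. Add $a_j$ if the upper circle does, and $b_j$ if the lower circle does. If a circle carries no end, declare it a cap. In every case
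\[
\chi(G)-\#\{\text{caps}\}\le-N-1,
\]
so there is a disc.

We now apply $(*)$. If the base is diffuse and its edges are uncut, its single circle carries a thin end of $a_j$ or $b_j$. If one of its edges is cut, then both $a_j$ and $b_j$ are present, and they supply a thin finish and a thin start. In either case no side of a base edge is highest. If the base is atomic, the right sides of its edges are not highest, and the left sides are solid. The sides of $u_j,a_j,b_j$ along a circle which carries a thin end are not highest. So all discs are tame, and the only possible exposed parts are the circles of $u_j$ which are not caps.

If at most one circle is exposed, Corollary \ref{cor:split} gives a contradiction. If both are exposed, then $a_j$ and $b_j$ are both present. The proof of that corollary then works until a splitting produces two discs, each containing one bare circle. The disc containing the upper circle also contains both sides of $a_j$. Delete $a_j$ and declare the upper circle a cap. The region remains a disc, the other side of $u_j$ lies outside it, and $b_j$ still supplies a thin end in $Z_0$. This suffices for $(*)$ at the base, whose edges are uncut in this case. From now on all discs obtained from this one by splitting are tame, which is again a contradiction.
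\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:core}]
\emph{Disjointness and independence.}
Let $u_j$ and $u_k$ be two of the loops of Lemma \ref{lem:last}. Suppose that the core of $u_k$ meets $Z_j$, in a level $L$ of $u_k^*$. If $|Z_j|\gtrsim|L|$, then $Z_j$ contains a definite part of $L$, so $k$ crosses $Z_j$. Otherwise $Z_j\subset L$, so every excursion meeting $Z_j$ meets $Z_k$, and $j$ crosses $Z_k$. Both contradict Lemma \ref{lem:cross}. Hence the curves $\hat u_j$ are pairwise disjoint. They also avoid the base and its edges.

For each $j$, some excursion meets $Z_j$ and no other $Z_k$. Closed along $Z_0$, it crosses $\hat u_j$, always in the same direction, and misses the other $\hat u_k$. So the $\hat u_j$ are independent in $H_1(\Sigma)$.

\smallskip\noindent\emph{All colours are diffuse.}
The base edge $r_0$, closed along $Z_0$, crosses $\hat u_0$ once and misses every other $\hat u_j$. We therefore have $N$ disjoint curves which are independent in homology, and $N\le g$.

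\smallskip\noindent\emph{Some colour is atomic.}
Let there be $w\ge1$ atomic and $e$ diffuse colours. Take the base, its two edges $a$ and $b$, and as arcs the excursions through the other $w-1$ intervals $W_k$. One of these edges passes through $L_0$. Enlarge the post to $Z_0\cup L_0$. This cuts off from that edge a new edge $v$, which we put in the frame, so that $\chi(G)=-w-1$. The mass of $v$ is at most the tail of a convergent series, so $v$ is not massive. By Lemma \ref{lem:cross}, the $e$ curves $\hat u_j$ avoid $G$. Take them as free loops. By their independence, no region is bounded by caps alone.

All thin ends are records, so they have length at most $|L_0|$. Each side of $v$ forms a corner at $L_0$ with a thin end of another edge. Hence if a side of $v$ is highest, so is a solid side. The right sides of $a$ and $b$ are not highest, by $(*)$. Thus every disc is tame, also after splittings. By Proposition \ref{prop:split}, every disc must contain both sides of some $\hat u_j$, since otherwise we could split it for ever. So there are at most $e$ discs, and \eqref{eq:euler} gives
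\[
2-2g\le(-w-1)-2e+e=-N-1 .
\]
This contradicts $N\ge2g-2$.
\end{proof}

\section{Affine examples}\label{sec:examples}
We prove Theorem \ref{thm:sharp}. Put $N=2g-3$. We construct a minimal IET $T_0$, a function $\omega$ constant on its intervals, and $N$ mutually singular \emph{conformal} measures, that is, measures with $\nu(T_0F)=\int_Fe^\omega\,d\nu$. Passing from such measures to AIETs is a standard device (see \cite{CG,MMY,BFKT}). The use of rapidly growing twists is in the spirit of \cite{Ke,Le}.

\subsection{Twisting and untwisting}
We use Rauzy induction on an exchange of two intervals, each described by a top and a bottom row of letters. A move compares the top and bottom letters at either extremity of either interval, removes the shorter one and takes the first return map. Each letter then stands for a word in the original letters.

Call an interval with rows $\binom{E\ C}{C\ F}$ a \emph{cylinder}, where $C$ is a letter and $E,F$ are lists of letters. We use two operations.
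\begin{itemize}
\item \emph{Twisting.} When $C$ wins on the right, the last letter $f$ of $F$ becomes $fC$ and moves to the front of $F$. When $C$ wins on the left, the first letter $e$ of $E$ becomes $Ce$ and moves to the back of $E$.
\item \emph{Untwisting.} Let $C$ lose on the left to the first letter $e$ of $E$, and then on the right to the last letter $f$ of $F$. It becomes $fCe$, and is placed just after $f$ in the top rows and just before $e$ in the bottom rows.
\end{itemize}
The same operations apply to mirror images of cylinders, with left and right exchanged.

\subsection{The induction path}
The letters are $A,R,v$, the letters $p_l$ for $l\in\mathbb Z/N$, and one more letter called $\alpha$ or $\rho$. Cycle number $k$ begins, with $i\equiv k \pmod N$, from
\[
\begin{pmatrix}v\ \ \alpha\ \ A\\ A\ \ p_i\ \ \alpha\ \ p_{i+1}\cdots p_{i-1}\end{pmatrix},\qquad
\begin{pmatrix}P\ \ R\\ R\ \ v\end{pmatrix}.
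\]
Here $P$ lists the $p_l$ in the cyclic order $l\mapsto l+2$, which is possible because $N$ is odd. For $N=1$ only the cyclic order of $p_1$ and $\alpha$ matters.

The cycle has six steps. In each step we twist both lists of one cylinder, by at least one full turn, until we reach the rows shown below, and then we untwist.
\[
\begin{array}{c|l|l|l}
\text{step}&\text{top row}&\text{bottom row}&\text{new letter}\\\hline
1,\ 4&v\ \alpha\ A&A\ \alpha\ p_{i+1}\cdots p_i&\rho:=p_iAv\\
2&\rho\ p_{i+2}\cdots p_i\ R&R\ v\ \rho&\rho:=\rho R\rho\\
3&R\ \rho\ p_{i+2}\cdots p_i&v\ \rho\ R&\alpha:=vRp_i\\
5&R\ p_{i+2}\cdots p_i\ \rho&\rho\ v\ R&\rho:=\rho R\rho\\
6&p_{i+2}\cdots p_i\ \rho\ R&R\ \rho\ v&\alpha:=vRp_{i+2}
\end{array}
\]
After each step the interval is again a cylinder, with the former $\alpha$ or $\rho$ in the role of $C$. We rename this letter $A$ or $R$ respectively. Steps 2 and 5 exchange a cylinder with its mirror image. After step 6 we are at the beginning of the next cycle. The number of full turns of the list containing the $p_l$ is free, and we call it the \emph{exponent} of the step.

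Each new $R$ contains the previous one, and within $N+1$ cycles it acquires every letter. Every letter in turn acquires $R$. So each letter of a given stage occurs in all letters of some later stage. The nested cones of length vectors therefore contain a vector which is positive at every stage, and it defines a minimal IET $T_0$ following this path. With its two intervals placed side by side, $T_0$ has $N+4=2g+1$ letters, hence genus at most $g$.

\subsection{Choice of the exponents}
Choose rationally independent values of $\omega$ on the original letters, with $\omega(A)<0<\omega(R)$, and extend $\omega$ additively to words. In each word $p_l$, mark the original letter from which it has grown. The \emph{weight} of a position is the exponential of the Birkhoff sum of $\omega$ from the marked position to it. The bi-infinite word $R^\infty p_lA^\infty$ has finite total weight and is unchanged by twisting.

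\smallskip\noindent\emph{Ordinary steps.}
A step with exponent $m$ replaces $A$ by $\alpha A^m$, or $R$ by $R^m\rho$, with $\alpha$ and $\rho$ independent of $m$. For large $m$ the signs of $\omega(A)$ and $\omega(R)$ persist. The new infinite tail has bounded weight relative to its first position, and the weight of that position tends to zero as $m\to\infty$. So for large $m$, the new finite word $p_l$ carries all but an arbitrarily small proportion of the weight of both the old and the new bi-infinite word.

\smallskip\noindent\emph{Doubling.}
Fix a set $S\subset\mathbb Z/N$. If $i\in S$ and $k\ge2$, we choose the exponents $m'$ and $m$ of steps 3 and 4 together. Step 4 appends the same word $A^m$ to every $p_l$, and the new cylinder letter is $zRp_iA^{m+1}$. Here $R$ is the cylinder letter untwisted in step 3, $p_i$ is the word produced by that step, and $z$ does not depend on $m$ or $m'$.

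Thus the new tail of $p_i$ contains copies of $p_i$. Their weights relative to the original are $\theta,\ \theta^2e^{\omega(A)},\ \theta^3e^{2\omega(A)},\dots$, where
\[
\log\theta=m\,\omega(A)+m'\omega(R)+\text{const}.
\]
The numbers $\omega(A)$ and $\omega(R)$ have opposite signs. They are rationally independent, because the induction matrices are unimodular. So there are arbitrarily large $m,m'$ with $\theta\in[\frac12,1]$. If the exponent of step 1 was large, then $e^{\omega(A)}$ is tiny, and the whole tail apart from the first copy has negligible weight.

The same tail is attached to each $p_l$ with $l\ne i$, with its weights multiplied by $e^{\beta_l-\beta_i}$. Here $\beta_l$ is the sum of $\omega$ from the marked position to the end of $p_l$. The differences $\beta_l-\beta_i$ change only in step 1, which adds the current $\omega(A)$ to each of them, whatever its exponent. This value of $\omega(A)$ can be made as negative as we wish through the exponent of step 1 in the previous cycle, since step 4 does not increase $\omega(A)$. The total weights grow at most by a factor $3$ per cycle. So the tail can be made negligible for all $l\ne i$.

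\smallskip
Let $p_l^{(k)}$ be the word $p_l$ after step 1 of cycle $k$. We have arranged that, for $k\geq 2$, all but a proportion $2^{-k}$ of the weight of $p_l^{(k+1)}$ lies on one copy of $p_l^{(k)}$ or, when $l\in S$ and $l\equiv k$, on two copies with weight ratio in $[\frac12,1]$.

\subsection{Proof of Theorem \ref{thm:sharp}}
Put the normalized weights on an orbit segment reading $p_l^{(k)}$, and let $\nu_l$ be a weak limit of these measures on the subshift. The weights at the two ends tend to zero, so $\nu_l$ is conformal. It gives each level of the tower $p_l^{(k)}$ at least $1-2^{1-k}$ times its normalized weight. The $N$ towers are disjoint, so the $\nu_l$ are mutually singular.

If $l\in S$, the largest normalized weight tends to zero, so $\nu_l$ has no atom. If $l\notin S$, then $\nu_l$ is carried by the orbit of the point common to the marked levels. This orbit avoids the discontinuities, because $p_l$ wins infinitely often on the right (step 1) and on the left (step 6). So the $\nu_l$ can be regarded as mutually singular conformal measures on the interval.

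Let $\nu$ be the average of a non-empty family of the $\nu_l$. Consider the AIET with the permutation of $T_0$, lengths $\nu(I_\gamma)$ and slopes $e^{\omega(\gamma)}$. The inverse of the distribution function of $\nu$ semi-conjugates it to $T_0$ and sends Lebesgue measure to $\nu$. This map is a conjugacy if $\nu$ has no atom.

The case $g=2$, $(e,w)=(1,0)$ is given by a uniquely ergodic IET. In all other cases take $|S|=e$, and first use all $N$ measures. The AIET has at least $2g-3$ components and genus at most $g$. Theorem \ref{thm:main} forces $g_1=g$ and shows that each $\nu_l$ gives exactly one component. Keeping the $e$ non-atomic measures and $w$ of the atomic ones gives the required map. \qed

\subsection{Further remarks and questions}
The bound is optimal for each genus, but we do not claim that it is attained for each permutation. It would be interesting to know the maximum in each Rauzy class, and in particular in the hyperelliptic ones. We have not treated orientation-reversing branches.

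\end{document}
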